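\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{A shape theorem for an infection that accelerates\\ biased random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an infection in a Poisson cloud of random walks on $\Z^d$, $d\ge2$, in which infected particles jump faster than healthy ones and every site visited by the infection stays infectious. This is the remanent version of the Kesten--Sidoravicius model, for which an asymptotic speed was known only in dimension one and without drift. We prove a shape theorem for every density, every drift and every ratio of jump rates larger than one. The infected region at time $t$ agrees with a deterministic convex set up to an error of order $\sqrt t\log^4t$. The proof combines a first-passage description of the process with a resampling of all the particles that the infection has already met.
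\end{abstract}

\section{Introduction}

Fix $d\ge2$, a density $\rho>0$, two rates $0<a<b$, and a probability distribution $p(\cdot)$ that is supported on the $2d$ unit vectors of $\Z^d$ and charges each of them. Its mean $\vec v=(v_1,\dots,v_d)$ is arbitrary. At time zero the sites of $\Z^d$ receive independent $\mathrm{Poisson}(\rho)$ numbers of particles. All particles take independent steps with law $p(\cdot)$. Healthy particles jump at rate $a$ and infected particles at rate $b$.

The origin is \emph{contaminated} at time zero, and any other site is contaminated from the first moment an infected particle visits it. A healthy particle on a contaminated site becomes infected at once, and nothing ever recovers. We write $A_t$ for the set of contaminated sites at time $t$, and $T(x)=\inf\{t:x\in A_t\}$. The infected particles at time $t$ are exactly those located in $A_t$.

This is the \emph{remanent} infection model of B\'erard and Ram\'irez~\cite{br}. It can also be read as an infection transmitted by contact in a population that has, besides the walkers, one immobile individual at every site.

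The basic question about infections carried by random walks is whether the infected region has an asymptotic shape. Kesten and Sidoravicius~\cite{ks2} proved this when healthy and infected particles perform the same simple random walk, so that the infection does not disturb the cloud on which it spreads. To our knowledge, no shape theorem is available in dimension $d\ge2$ when both types move and their rates differ. Our main result gives one, with a rate of convergence.

\begin{teo}\label{t:shape}
For every $d\ge2$, $\rho>0$, $0<a<b$ and $p(\cdot)$ as above, there are a deterministic compact convex set $K\subset\R^d$ and a constant $C$ such that, almost surely, for all large $t$,
\begin{equation}\label{eq:shape}
\big(t-C\sqrt t\log^4t\big)K\cap\Z^d\ \subset\ A_t\ \subset\ \big(t+C\sqrt t\log^4t\big)K.
\end{equation}
The interior of $K$ contains the segment $[0,b\vec v\,]$. The probability that \eqref{eq:shape} fails at a given time $t$ is $O(t^{-k})$ for every $k$.
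\end{teo}

The main step is a concentration bound for the contamination times.

\begin{teo}\label{t:conc}
There is a constant $C$ such that, for every $k$, uniformly in $|x|\le n$,
\begin{equation}
\P\big[\,|T(x)-\E T(x)|>C\sqrt n\log^4n\,\big]=O(n^{-k}).
\end{equation}
\end{teo}

By the \emph{contact model} we mean the model without remanence. It starts with an additional infected particle at the origin, and a particle is infected only when it shares a site with an infected one. For the contact model with equal rates and a drift, Baldasso and Stauffer~\cite{bs} showed that the infection is carried downstream at small density and advances upstream at large density. In the remanent model the first phase disappears, and we can identify the order of the upstream speed.

\begin{cor}\label{c:upstream}
Suppose that $v_1>0$. Then $t^{-1}\max\{-x_1:x\in A_t\}$ converges almost surely to a constant $u(\rho)>0$. There are constants $c,C>0$, not depending on $\rho$, such that $c\rho\le u(\rho)\le C\rho$ for all small $\rho$.
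\end{cor}

The set $K$ also bounds the contact model from outside.

\begin{cor}\label{c:contact}
The almost sure statement of Theorem~\ref{t:shape} remains true if an infected particle is added at the origin at time zero. In the contact model with the same parameters, the set of sites visited by infected particles up to time $t$ is, almost surely, contained in $(t+C\sqrt t\log^4t)K$ for all large $t$.
\end{cor}

\begin{remark}
We do not prove a shape theorem for the contact model with unequal rates, which remains open for $d\ge2$. We also say nothing about $b<a$. Remanence and the inequality $b\ge a$ are both essential in Lemma~\ref{l:paths}. Without remanence, a particle that is infected earlier may pass a meeting point too soon, and the process is not monotone.
\end{remark}

\bigskip
\textbf{Proof overview.} We realize an infected particle as a healthy trajectory run $b/a$ times faster. An earlier infection then makes the particle visit each site of its path sooner. Because contamination is permanent, this turns the model into a first-passage problem in a stationary space-time environment.

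The subadditive ergodic theorem does not apply directly, for two reasons. The cloud seen at the random time $T(x)$ is not Poisson. Moreover, a short delay early on can destroy the rest of an optimal path, since the particles it was going to use have moved on.

We get around both problems by \emph{resampling}. At a given time we discard every particle that has met the infection, and replace these particles by an independent sample of the trajectories that would have met it. The result is an exact Poisson cloud that is independent of the past. Neither the discarded particles nor their replacements matter, because they start inside the contaminated region and this region expands strictly faster than any single particle moves. This last fact is proved in Section~\ref{s:growth} by direct Poisson computations, without renormalization.

It follows that the future of the process depends on its past only through the current contaminated set, up to polylogarithmic shifts in time. This bounds the increments of the Doob martingale of $T(x)$ and gives Theorem~\ref{t:conc}. It also shows that the sets $\{x:\E T(x)\le t\}$ are almost additive in $t$, and a lemma from convex geometry then gives Theorem~\ref{t:shape}.

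\bigskip
\textbf{Related works.} For the contact model with simple random walks, Kesten and Sidoravicius proved a linear upper bound for all rates and a linear lower bound for equal rates~\cite{ks}. Their shape theorem for equal rates~\cite{ks2} comes without an error estimate. Dauvergne and Sly~\cite{ds} proved the linear lower bound for unequal rates, and pointed out that the monotonicity used in~\cite{ks2} is lost there. When $a=0$, the contact and remanent models both reduce to the frog model, whose shape theorem is due to Alves, Machado and Popov~\cite{amp} and to Ram\'irez and Sidoravicius~\cite{rs}.

The closest earlier work is that of B\'erard and Ram\'irez~\cite{br}. They proved a law of large numbers and a central limit theorem for the remanent model with $a\le b$ and symmetric walks on $\Z$, using a renewal structure for the front that is specific to dimension one. We owe to them the model and the observation that remanence makes faster infected particles tractable. The space-time lines in Subsection~\ref{ss:biased} resemble those in their renewal structure.

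We borrow several other ideas. The counting of genealogical paths comes from~\cite{ks,bs}, and gaining speed when two infected particles share a site comes from~\cite{ks}. The description of the unexplored particles as a Poisson process outside a stopping set is used in~\cite{ds}. The martingale approach to passage times is due to Kesten~\cite{kesten}. Rates of convergence were derived from approximate convexity by Alexander~\cite{alexander} and Tessera~\cite{tessera}.

\section{Basic definitions}\label{s:def}

We write $|\cdot|$ for the sup norm, $B(r)=[-r,r]^d$, and $d_H$ for the Hausdorff distance. A subset of $\R^d$ that is used as a set of sites, or is said to be contained in one, is understood to be intersected with $\Z^d$. Unless stated otherwise, the positive constants $c,C$ depend on $d,\rho,a,b,p(\cdot)$ and may change from line to line.

Let $\nu$ be the measure on right-continuous paths $\omega:\R\to\Z^d$ under which $\omega(0)$ has weight $\rho$ at each site and $\omega$ is a two-sided random walk with rate $a$ and step law $p(\cdot)$. This measure is invariant under space-time translations. The set $\{\omega(t)=y\}$ has mass $\rho$, and on it the past and the future of $\omega$ are independent walks. The \emph{cloud} $\Pi$ is a Poisson process with intensity $\nu$. We use the Mecke formula \cite[Theorem 4.4]{lp}: for $f\ge0$,
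\[
\E\sum_{\omega_1,\dots,\omega_k\in\Pi\text{ distinct}}f(\omega_1,\dots,\omega_k,\Pi\setminus\{\omega_1,\dots,\omega_k\})=\int\E f(\omega_1,\dots,\omega_k,\Pi)\,d\nu^{\otimes k}.
\]

Set $\kappa=b/a$ and
\begin{equation}
\omega^\theta(t)=\omega\big(\theta+\kappa(t-\theta)\big),\qquad t\ge\theta.
\end{equation}
The particle $\omega\in\Pi$ follows $\omega(t)$ until its infection time $\theta_\omega=\inf\{t\ge0:\omega(t)\in A_t\}$, and follows $\omega^{\theta_\omega}(t)$ afterwards. Only finitely many paths visit a given finite set in a bounded time interval, so the process can be built one event at a time. By the strong Markov property it has the law described in the introduction. The next lemma rules out explosion.

\subsection{Genealogical paths}

\begin{lemma}\label{l:upper}
There is $\lambda>0$ such that $\P[A_t\not\subset B(\lambda t+u)]\le e^{-u}$ for all $t,u\ge0$.
\end{lemma}

\begin{proof}
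Put $x_0=0$ and $t_0=0$. A \emph{chain} consists of distinct paths $\omega_1,\dots,\omega_k\in\Pi$, times $\theta_i$ and integers $n_i\ge1$, with the following properties. Either $\theta_i=t_{i-1}$ and $\omega_i(\theta_i)=x_{i-1}$, or $\theta_i>t_{i-1}$ and $\omega_i$ jumps to $x_{i-1}$ at time $\theta_i$. The time and the endpoint of the $n_i$-th jump of $\omega_i^{\theta_i}$ are $t_i$ and $x_i$.

Every contaminated site $y\ne0$ is the end of a chain with $t_k=T(y)$. Indeed, take the particle that contaminated $y$, then the site where this particle was infected, and so on. The particles found in this way are distinct, because their infection times strictly decrease.

Under $\nu$, jumps into a given site occur at rate $\rho a$. By the Mecke formula, the expected sum of $\exp(\sum_in_i-\lambda t_k)$ over the chains of length $k$ equals $q^k$, where
\begin{equation}\label{eq:q}
q=\rho\Big(1+\frac a\lambda\Big)\sum_{n\ge1}\Big(\frac{eb}{b+\lambda}\Big)^n.
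\end{equation}
Choose $\lambda$ such that $q\le1/2$, so that $\sum_{k\ge1}q^k\le1$. If $A_t\not\subset B(\lambda t+u)$, some chain has weight at least $e^u$, and Markov's inequality gives the bound.

The argument applies to all sites contaminated before a possible explosion. So the contaminated set is bounded on bounded time intervals, only finitely many particles meet it, and there is no explosion.
\end{proof}

A \emph{genealogical path} from $(x,s)$ to $(y,t)$ consists of sites $x=x_0,\dots,x_k=y$ with $k\ge0$, paths $\omega_1,\dots,\omega_k\in\Pi$, and times $s\le\theta_1\le t_1\le\dots\le\theta_k\le t_k\le t$, such that
\[
\omega_i(\theta_i)=x_{i-1}\quad\text{and}\quad\omega_i^{\theta_i}(t_i)=x_i .
\]
The times $\theta_i$ need not be the true infection times. For a finite set $S$ and $t\ge s$, let $A^{S,s}_t$ be the set of sites $y$ for which there is a genealogical path from a point of $S\times\{s\}$ to $(y,t)$. For $t<s$ this set is empty. We write $A^{x,s}_t$ when $S=\{x\}$.

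\begin{lemma}\label{l:paths}
For all $t\ge0$ we have $A_t=A^{0,0}_t$.
\end{lemma}

\begin{proof}
Chains are genealogical paths, so $A_t\subset A_t^{0,0}$. For the converse it suffices to check one step: if $\omega(\theta)\in A_\theta$, then $\omega^\theta(t)\in A_t$ for all $t\ge\theta$.

In this situation $\theta_\omega\le\theta$. Since $\kappa\ge1$, we get
\[
\theta_\omega\le\theta+\kappa(t-\theta)\le\theta_\omega+\kappa(t-\theta_\omega).
\]
So the particle has visited $\omega^\theta(t)$ while infected, no later than time $t$. This site is still contaminated at time $t$.
\end{proof}

The following properties are clear from the definition, and we use them freely. We have $A^{S,s}_t=\bigcup_{x\in S}A^{x,s}_t$. If $S'\subset A^{S,s}_u$, then $A^{S',u}_t\subset A^{S,s}_t$. Finally, the process $(A^{x,s}_{s+t}-x)_{t\ge0}$ has the law of $(A_t)_{t\ge0}$.

\subsection{The unexplored particles}

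For $m\ge0$, define
\[
H_m=\{\omega:\ \omega(s)\in A_s\text{ for some }s\in[0,m]\},\qquad \cG_m=\sigma(\Pi\cap H_m).
\]
Thus $\cG_m$ records the entire trajectories of the particles infected by time $m$. These trajectories determine $(A_s)_{s\le m}$, so $(\cG_m)_{m\ge0}$ is a filtration. Let $\Pi^*$ be an independent copy of $\Pi$, and define the \emph{resampled cloud}
\begin{equation}
\Pi_m=(\Pi\setminus H_m)\cup(\Pi^*\cap H_m).
\end{equation}

\begin{lemma}\label{l:stop}
The cloud $\Pi_m$ has the law of $\Pi$ and is independent of $\cG_m$.
\end{lemma}

\begin{proof}
For a finite set $\xi$ of paths, let $H_m(\xi)$ be the set $H_m$ obtained by running the dynamics with $\xi$ alone. A particle has no influence before it is infected. Hence a finite set $\xi\subset\Pi$ equals $\Pi\cap H_m$ if and only if $\xi\subset H_m(\xi)$ and $\Pi\setminus\xi$ has no point in $H_m(\xi)$. By the Mecke formula, for $f,g\ge0$,
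\[
\E\big[f(\Pi\cap H_m)\,g(\Pi\setminus H_m)\big]=\sum_{k\ge0}\frac1{k!}\int f(\xi)\,\mathbf 1_{\{\xi\subset H_m(\xi)\}}\,e^{-\nu(H_m(\xi))}\,\E g\big(\Pi\setminus H_m(\xi)\big)\,\nu^{\otimes k}(d\xi).
\]
So, given $\cG_m$, the process $\Pi\setminus H_m$ is Poisson with intensity $\nu$ restricted to the complement of $H_m$. The process $\Pi^*\cap H_m$ is conditionally independent of it and supplies the missing intensity.
\end{proof}

\section{Linear growth}\label{s:growth}

For $\delta>0$, let
\[
\cC_\delta(t)=[0,tb\vec v\,]+B(\delta t).
\]
These sets increase with $t$. A particle whose jump rate never exceeds $b$ is unlikely to leave $\cC_\delta(t)$ by time $t$. The aim of this section is to show that the infection fills such a set.

\begin{prop}\label{p:growth}
There is $\delta\in(0,1)$ such that $\P[\cC_{2\delta}(t)\not\subset A_t]\le Ce^{-\sqrt t}$ for all $t\ge0$.
\end{prop}

We first follow the infection along an axis.

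\begin{lemma}\label{l:axis}
There is $C_0$ such that, for every unit vector $\ee$ and every $n\ge1$,
\[
\P\big[\{0,\ee,\dots,n\ee\}\not\subset A_{C_0n}\big]\le Ce^{-n^{2/3}}.
\]
\end{lemma}

\subsection{The balanced case}

\begin{proof}[Proof of Lemma~\ref{l:axis} when $\vec v=0$]
Let $q_t(x)$ be the transition kernel of the rate-$a$ walk. We have $\sup_xq_t(x)\le C(1+t)^{-d/2}$. To reach $x\ne0$, the walk must move by at least $|x|/2$ in one half of $[0,t]$. By Chebyshev's inequality, $q_t(x)\le C(1+t)^{-d/2}\,t/|x|^2$. Since $d\ge2$, it follows that
\begin{equation}\label{eq:heat}
q_t(x)\le\frac C{1+t+|x|^2}.
\end{equation}

Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which a path of $\Pi$ jumps from $i\ee$ to $(i+1)\ee$. By Lemma~\ref{l:paths}, $T(i\ee)\le\tau_i$. Take $C_0=2^{j_0+2}$, with $j_0\ge2$ to be chosen, and suppose that $\tau_n>C_0n$.

The intervals $(\tau_i,\tau_{i+1})\cap(0,C_0n)$, $0\le i<n$, have total length $C_0n$. Those shorter than $2^{j_0+1}$ account for at most half of it. Since $\sum_{j\ge2}j^{-2}<1$, there is $j\in[j_0,\log_2(C_0n)]$ such that at least
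\[
m=\Big\lceil\frac{C_0n}{8j^22^j}\Big\rceil
\]
of the intervals have length in $[2^{j+1},2^{j+2})$. Each of these contains an open dyadic interval of length $2^j$.

So there are integers $0\le i_1<\dots<i_m<n$ and $0\le k_1<\dots<k_m\le C_0n2^{-j}-1$ such that, for every $u$, no path jumps from $i_u\ee$ to $(i_u+1)\ee$ during $I_u=(k_u2^j,(k_u+1)2^j)$. For a given $j$, the number of choices of these integers is at most
\[
\Big(\frac{en}m\Big)^m\Big(\frac{eC_0n2^{-j}}m\Big)^m\le e^{C_1jm},
\]
where $C_1$ is an absolute constant.

Fix one choice, and let $Z(\omega)$ be the number of forbidden jumps made by $\omega$. Then $\int Z\,d\nu=\rho\,a\,p(\ee)\,m2^j$. Consider a forbidden jump during $I_u$. For $h\ge1$, the interval $I_{u+h+1}$ begins at least $h2^j$ time units later, and the site $i_{u+h+1}\ee$ is at distance at least $h$ from the endpoint of the jump. By the Markov property and \eqref{eq:heat}, the expected number of later forbidden jumps is at most
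\[
C\int_0^{2^j}\frac{dt}{1+t}+C\sum_{h\ge1}\frac{2^j}{h2^j+h^2}\le Cj .
\]
Hence $\int Z^2d\nu\le Cj\int Z\,d\nu$, and the Cauchy--Schwarz inequality gives $\nu(Z\ge1)\ge cm2^j/j$, with $c$ independent of $j_0$.

The probability that $\Pi$ makes no forbidden jump is $e^{-\nu(Z\ge1)}$. Choose $j_0$ such that $c2^j/j\ge2C_1j$ for all $j\ge j_0$. Then
\[
\P[\tau_n>C_0n]\le\sum_{j_0\le j\le\log_2(C_0n)}\exp\Big(-\frac{cC_0n}{16j^3}\Big)\le Ce^{-n^{2/3}}.\qedhere
\]
\end{proof}

\subsection{The biased case}\label{ss:biased}

Suppose now that $\vec v\neq0$. After permuting and reflecting the coordinates, we may assume that $v_1>0$. Set $\alpha=av_1/2$ and $\beta=(a+b)v_1/2$, so that $0<\alpha<av_1<\beta<bv_1$. Define
\begin{align*}
\cE^-(y,t)&=\{\omega:\ \omega(t)=y,\ \omega_1(t-s)<y_1+1-\alpha s\ \text{ for all }s\ge0\},\\
\cE^+(y,t)&=\{\omega:\ \omega(t)=y,\ \omega_1(t-s)>y_1-1-\beta s\ \text{ for all }s\ge0\},
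\end{align*}
where $\omega_1$ now denotes the first coordinate of $\omega$. The backward walk has drift $-av_1$ in this coordinate. So both sets have positive $\nu$-measure, which does not depend on $(y,t)$. Neither set constrains the path after time $t$.

\begin{proof}[Proof of Lemma~\ref{l:axis} when $\vec v\ne0$]
Let $M=2/\alpha$ and $y_0=0$. At step $k$, inspect the paths of $\Pi$ in $\cE^-(y_k,kM)$. If one of them is at $y_k+\ee$ at time $(k+1)M$, put $y_{k+1}=y_k+\ee$. Otherwise put $y_{k+1}=y_k$. By Lemma~\ref{l:paths}, $y_k\in A_{kM}$.

For $j<k$, a path in $\cE^-(y_k,kM)$ satisfies
\[
\omega_1(jM)<(y_k)_1+1-2(k-j)\le(y_j)_1 .
\]
So the inspected sets are disjoint, and the steps succeed independently with the same positive probability. The lemma follows from the exponential bound for binomial variables.
\end{proof}

Next we show that the infection outruns the drift of the infected particles.

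\begin{lemma}\label{l:leader}
There are $\gamma>1$ and a random path $Y$, with $Y(s)\in A_s$ for all $s\ge0$, such that for every $\epsilon>0$
\[
\P\Big[\sup_{s\le t}|Y(s)-\gamma b\vec vs|>\epsilon t\Big]\le C(\epsilon)e^{-c(\epsilon)t}.
\]
\end{lemma}

\begin{proof}
Split $\Pi$ into two independent clouds $\Pi'$ and $\Pi''$ of density $\rho/2$. Inspect $\Pi'$ on the disjoint sets $\cE^-(0,kM)$, $k\ge0$, until a path $\omega$ is found, say at time $t_0$. This time has an exponential tail. Put $y_0=0$ and $Y=0$ on $[0,t_0]$, and call $\omega^{t_0}$ the \emph{leader}.

Stage $k$ begins at time $t_k$, with the leader at $y_k$. Let $N_k$ be the number of paths $\omega\in\Pi''$ in $\cE^+(y_k,t_k)$. The corresponding walks $\omega^{t_k}$ and the leader form $N_k+1$ walks of rate $b$ starting at $(y_k,t_k)$. The first of them to jump becomes the leader. The path $Y$ follows it until the first time $t_{k+1}$ at which
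\[
Y_1(t)-\beta t\ge(y_k)_1-\beta t_k+1 ,
\]
and we put $y_{k+1}=Y(t_{k+1})$. By Lemma~\ref{l:paths}, $Y(s)\in A_s$ for all $s$.

For $j<k$, a path in $\cE^+(y_k,t_k)$ satisfies
\[
\omega_1(t_j)>(y_k)_1-1-\beta(t_k-t_j)\ge(y_j)_1 .
\]
So the inspected sets are again disjoint. Together with the strong Markov property of the leader, this shows that the stages are i.i.d.\ up to translation. Since $bv_1>\beta$, the duration of a stage and its number $J$ of jumps have exponential tails.

The steps of $Y$ have law $p(\cdot)$. The first holding time of a stage is exponential with rate $b(N_k+1)$, and the others are exponential with rate $b$. By Wald's identity, a stage has mean displacement $\E[J]\,\vec v$ and mean duration
\[
\frac1b\Big(\E[J]-1+\E\Big[\frac1{N_k+1}\Big]\Big)<\frac{\E[J]}b .
\]
The ratio of the two is $\gamma b\vec v$ for some $\gamma>1$. Cram\'er's bound for sums of i.i.d.\ variables concludes the proof.
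\end{proof}

\subsection{Proof of Proposition~\ref{p:growth}}

Apply Lemma~\ref{l:axis} from every site of $B(n)$, in every direction, at each of the times $iC_0n$ with $0\le i<d$. Adjusting one coordinate at a time, we reach all of $B(n)$ by time $dC_0n$. Hence, for some $c_0\in(0,1)$,
\begin{equation}\label{eq:ball}
\P[B(c_0t)\not\subset A_t]\le Ce^{-t^{3/5}}.
\end{equation}
This proves the proposition when $\vec v=0$.

When $\vec v\ne0$, put $\epsilon=c_0(1-1/\gamma)/2$. By Lemma~\ref{l:leader}, outside an event of exponentially small probability, every point of $[0,tb\vec v\,]$ is within distance $\epsilon t$ of a site of $A_{t/\gamma}$. By \eqref{eq:ball} and a union bound, outside an event of probability $Ce^{-\sqrt t}$, we have $y+B(2\epsilon t)\subset A^{y,t/\gamma}_t$ for all $y\in B((b+1)t)$. When both statements hold, $\cC_\epsilon(t)\subset A_t$. We take $\delta=\epsilon/2$. \qed

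\section{Resampling}\label{s:resample}

From now on, $\delta$ is given by Proposition~\ref{p:growth} and $\cC=\cC_\delta$. Let $N$ be a large integer and $r=\lceil\log^3N\rceil$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-k})$ for every $k$, uniformly in the other parameters. An intersection of polynomially many such events also holds w.o.p.

We call a cloud \emph{regular} if it has the following three properties.
\begin{itemize}
\item[(R1)] For all $z\in B(N^2)$, $s\in[0,N]$ and $h\in[r,N]$, we have $z+\cC(h)\subset A^{z,s}_{s+h}$.
\item[(R2)] For all $z\in B(N^2)$ and all integers $s\in[0,N]$, we have $A^{z,s}_{s+1}\subset z+B(r)$.
\item[(R3)] Every path $\omega$ of the cloud that visits $B(N^2)$ during $[0,N]$ satisfies $\omega(s')-\omega(s)\in\cC(h)$ whenever $h\in[r,N]$, $0\le s\le s'\le\kappa N$ and $s'-s\le\kappa h$.
\end{itemize}

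\begin{lemma}\label{l:regular}
W.o.p., $\Pi$ is regular and $A_N\subset B(\lambda N+r)$.
\end{lemma}

\begin{proof}
For (R1), apply Proposition~\ref{p:growth} with starting time $\lceil s\rceil$ and duration $\lfloor h\rfloor-1$. Note that $\cC_\delta(h)\subset\cC_{2\delta}(\lfloor h\rfloor-1)$ for $h\ge r$ and large $N$. There are polynomially many such events, and each fails with probability at most $Ce^{-\sqrt{r-1}}$. Property (R2) and the bound on $A_N$ follow from Lemma~\ref{l:upper}.

For (R3), the mean increment $a(s'-s)\vec v$ lies in $[0,hb\vec v\,]$, so a violation requires a deviation of more than $\delta h$ from the mean. Large deviation bounds and a union bound over unit time intervals show that a given walk has a violation with probability at most $CN^3e^{-cr}$. We sum this bound over the starting points in $B(2N^2)$. The paths that start outside $B(2N^2)$ and reach $B(N^2)$ by time $N$ have $\nu$-measure at most $Ce^{-N}$.
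\end{proof}

Fix $m\in[0,N]$. We write $\tilde A^{S,s}_t$ for the sets defined by genealogical paths in the resampled cloud $\Pi_m$, and we put
\[
S_m=A_m+\cC(r).
\]
The next proposition places the future of the process between two processes that use the past only through $A_m$.

\begin{prop}\label{p:resample}
W.o.p., for all $t\in[m,N]$,
\begin{equation}\label{eq:sandwich}
\tilde A^{A_m,\,m+r}_t\ \subset\ A_t\ \subset\ \tilde A^{S_m,\,m}_t .
\end{equation}
\end{prop}

\begin{proof}
By Lemmas~\ref{l:stop} and~\ref{l:regular}, we may assume that $\Pi$, $\Pi^*$ and $\Pi_m$ are regular and that $A_N\subset B(\lambda N+r)$.

For the first inclusion, take a genealogical path in $\Pi_m$ that starts from $(x_0,m+r)$ with $x_0\in A_m$ and ends by time $N$. We show by induction that $x_i\in A_{t_i}$. If $\omega_i\in\Pi$, this follows from the induction hypothesis and Lemma~\ref{l:paths}.

Otherwise $\omega_i\in\Pi^*\cap H_m$, so $z=\omega_i(s)$ belongs to $A_s$ for some $s\in[0,m]$. Put $h=t_i-s\in[r,N]$ and $s'=\theta_i+\kappa(t_i-\theta_i)$. Then $x_i=\omega_i(s')$ and $0\le s'-s\le\kappa h$. By (R3) for $\Pi^*$ and (R1) for $\Pi$,
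\[
x_i\in z+\cC(h)\subset A^{z,s}_{t_i}\subset A_{t_i}.
\]

For the second inclusion, note that $A_m\subset S_m$. We treat the sites contaminated after time $m$ in their order of contamination. Let $y$ be contaminated at time $t\in(m,N]$ by the particle $\omega$.

If $\theta_\omega>m$, then $\omega\in\Pi\setminus H_m\subset\Pi_m$. The site $\omega(\theta_\omega)$ was contaminated no later than $\theta_\omega<t$, so by induction it belongs to $\tilde A^{S_m,m}_{\theta_\omega}$. Therefore $y=\omega^{\theta_\omega}(t)\in\tilde A^{S_m,m}_t$.

If $\theta_\omega\le m$, let $z=\omega^{\theta_\omega}(m)\in A_m$. By (R3) for $\Pi$, we have $y\in z+\cC(\max\{r,t-m\})$. When $t-m\le r$, this gives $y\in S_m$. When $t-m>r$, property (R1) for $\Pi_m$ gives $y\in\tilde A^{z,m}_t$.
\end{proof}

\section{Fluctuations: proof of Theorem~\ref{t:conc}}

Fix $x\neq0$ with $|x|\le n$, and take $N=\lceil n/\delta\rceil$. Write $T=T(x)$ and $\bar T=T\wedge N$. Since $x\in\cC(t)$ for all $t\ge N$, Proposition~\ref{p:growth} shows that $T=\bar T$ w.o.p.\ and that $\E T-\E\bar T\le C$. It is therefore enough to study $\bar T$.

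For a finite nonempty set $S$, let $T^{S,s}=\inf\{t\ge s:x\in A^{S,s}_t\}$, and let $\tilde T^{S,s}$ be the same quantity for the resampled cloud. Define the deterministic function
\[
F(S,s)=\E\big[T^{S,s}\wedge N\big].
\]
It is nonincreasing in $S$. By stationarity, it is nondecreasing and $1$-Lipschitz in $s$.

Suppose that $S\subset B(N^2)$, $s\le N$ and $S\subset S'\subset S+B(Lr)$, where $L\ge1$ is a constant. By (R1), w.o.p.\ $S'\subset A^{S,s}_{s+Lr/\delta}$, and then $T^{S,s}\le T^{S',s+Lr/\delta}$. Hence
\begin{equation}\label{eq:lip}
0\le F(S,s)-F(S',s)\le Lr/\delta+1 .
\end{equation}

Consider the martingale $M_m=\E[\bar T\mid\cG_m]$, for $m=0,\dots,N$. It satisfies $M_N=\bar T$. On the event $\{T>m\}\in\cG_m$, the inclusions \eqref{eq:sandwich} give
\[
\tilde T^{S_m,m}\wedge N\ \le\ \bar T\ \le\ \tilde T^{A_m,m+r}\wedge N .
\]
By Markov's inequality, w.o.p.\ the conditional probability given $\cG_m$ that \eqref{eq:sandwich} fails is at most $1/N$. The sets $A_m$ and $S_m$ are $\cG_m$-measurable, and $\Pi_m$ is independent of $\cG_m$. So, w.o.p., $T>m$ implies
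\[
F(S_m,m)-1\le M_m\le F(A_m,m+r)+1 .
\]
Combining this with \eqref{eq:lip}, we find that w.o.p.
\begin{equation}\label{eq:MF}
T>m\quad\Longrightarrow\quad|M_m-F(A_m,m)|\le Cr .
\end{equation}
Next, \eqref{eq:sandwich} and (R2) for $\Pi_m$ show that w.o.p.\ $A_{m+1}\subset S_m+B(r)$. By \eqref{eq:lip} again, w.o.p.
\begin{equation}\label{eq:FF}
|F(A_{m+1},m+1)-F(A_m,m)|\le Cr .
\end{equation}

Let $D_m=M_{m+1}-M_m$ for $m<N$. If $T\le m$, then $D_m=0$. If $T>m+1$, we apply \eqref{eq:MF} at times $m$ and $m+1$, together with \eqref{eq:FF}. If $m<T\le m+1$, then $M_{m+1}=T$ is within $1$ of $F(A_{m+1},m+1)=m+1$, and we apply \eqref{eq:MF} at time $m$ and \eqref{eq:FF}. In all cases $|D_m|\le C_2r$ w.o.p., for a constant $C_2$. Since $F(\{0\},0)=\E\bar T$, \eqref{eq:MF} also gives $|M_0-\E\bar T|\le Cr$ w.o.p.

Finally, put
\[
D'_m=D_m\mathbf 1_{\{|D_m|\le C_2r\}}-\E\big[D_m\mathbf 1_{\{|D_m|\le C_2r\}}\mid\cG_m\big].
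\]
As $|D_m|\le N$, we have $\E|D_m-D'_m|\le2N\,\P[|D_m|>C_2r]$. So $\sum_m|D_m-D'_m|\le1$ w.o.p. The $D'_m$ are martingale differences bounded by $2C_2r$, and the Azuma--Hoeffding inequality gives
\[
\P\Big[\Big|\sum_{m<N}D'_m\Big|>\sqrt N\,r\log N\Big]\le2\exp\Big(-\frac{\log^2N}{8C_2^2}\Big).
\]
Thus $|\bar T-\E\bar T|\le2\sqrt N\log^4N$ w.o.p., which proves the theorem. \qed

\section{The limit shape}

\subsection{Proof of Theorem~\ref{t:shape}}

Let $\psi(t)=\sqrt t\log^4t$ for $t\ge3$, and $\psi(t)=\psi(3)$ for $t<3$. Define the deterministic sets
\[
R_t=\{x\in\Z^d:\ \E T(x)\le t\}.
\]
Lemma~\ref{l:upper} gives $\E T(x)\ge(|x|-2)/(2\lambda)$. Therefore
\begin{equation}\label{eq:Rbound}
0\in R_t\subset B(C(t+1)),\qquad t\ge0 .
\end{equation}

Take $N$ large and $\varphi=C_3\psi(N)$, where $C_3$ is a large constant. We combine Theorem~\ref{t:conc}, Lemma~\ref{l:upper} and \eqref{eq:Rbound} with a union bound. For each fixed $s$, we obtain that w.o.p.
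\begin{equation}\label{eq:AR}
z+R_{t-\varphi}\subset A^{z,s}_{s+t}\subset z+R_{t+\varphi}\qquad\text{for all }z\in B(N^2)\text{ and }t\in[0,N].
\end{equation}
The same holds for the cloud $\Pi_s$.

Now fix $s,t\ge0$ with $s+t\le N$. By Proposition~\ref{p:resample} with $m=s$, w.o.p.
\[
\bigcup_{z\in A_s}A^{z,s}_{s+t}\ \subset\ A_{s+t}\ \subset\bigcup_{z\in A_s+B(\varphi)}\tilde A^{z,s}_{s+t}.
\]
For large $N$, these inclusions and the required instances of \eqref{eq:AR} hold simultaneously with positive probability. This yields the deterministic inclusions
\begin{equation}\label{eq:two}
R_{s-\varphi}+R_{t-\varphi}\subset R_{s+t+\varphi},\qquad R_{s+t-\varphi}\subset R_{s+\varphi}+R_{t+\varphi}+B(\varphi).
\end{equation}

We claim that
\begin{equation}\label{eq:Rlip}
R_{u+3\varphi}\subset R_u+B(C\varphi),\qquad0\le u\le N/2 .
\end{equation}
For $u<\varphi$, this follows from \eqref{eq:Rbound}. For $u\ge\varphi$, use the second inclusion in \eqref{eq:two} with $s=u-\varphi$ and $t=5\varphi$, and bound $R_{6\varphi}$ by \eqref{eq:Rbound}.

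If $s+t\le N/2$, then \eqref{eq:two} and \eqref{eq:Rlip} give
\begin{align*}
R_s+R_t&\subset R_{s+t+3\varphi}\subset R_{s+t}+B(C\varphi),\\
R_{s+t}&\subset R_{s+\varphi}+R_{t+2\varphi}+B(\varphi)\subset R_s+R_t+B(C\varphi).
\end{align*}
We take $N=\lceil2(s+t)\rceil$, and use \eqref{eq:Rbound} when $s+t$ is small. This gives
\[
d_H(R_{s+t},R_s+R_t)\le C\psi(s+t)\qquad\text{for all }s,t\ge0 .
\]
By Lemma~\ref{l:geom}, there is a compact convex set $K$ such that $d_H(R_t,tK)\le C\psi(t)$. Together with \eqref{eq:AR} and \eqref{eq:Rlip} for $N=\lceil2t\rceil$, this shows that, with probability $1-O(t^{-k})$ for every $k$,
\begin{equation}\label{eq:haus}
d_H(A_t,tK)\le C_4\psi(t).
\end{equation}

Comparing \eqref{eq:haus} with Proposition~\ref{p:growth}, we get $\cC_{2\delta}(1)\subset K$. So the interior of $K$ contains $[0,b\vec v\,]$, and $B(\delta)\subset K$.

Put $h=C_4\psi(t)/\delta$. By \eqref{eq:haus} and convexity, $A_t\subset tK+B(\delta h)\subset(t+h)K$. By \eqref{eq:haus} at time $t-h$, every site of $(t-h)K$ is within distance $\delta h$ of a site of $A_{t-h}$. By (R1), it then belongs to $A_t$. This proves \eqref{eq:shape} with probability $1-O(t^{-k})$.

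The almost sure statement follows from the Borel--Cantelli lemma along integer times and the monotonicity of $A_t$, after increasing $C$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:upstream}]
By Theorem~\ref{t:shape}, the limit exists and equals $u(\rho)=\max_{x\in K}(-x_1)>0$.

For the lower bound, use the construction in Subsection~\ref{ss:biased} with $\ee=(-1,0,\dots,0)$. Each step takes time $M$ and succeeds with probability $1-e^{-c\rho}$, where $c$ and $M$ do not depend on $\rho$. Hence $u(\rho)\ge(1-e^{-c\rho})/M$.

For the upper bound, note that $v_1>0$ allows us to choose $\vartheta>0$ with $\chi=\sum_\ee p(\ee)e^{-\vartheta\ee_1}<1$. Repeat the proof of Lemma~\ref{l:upper}, giving a chain the weight $\exp(-\vartheta(x_k)_1-\lambda t_k)$. In place of \eqref{eq:q} we get
\[
q\le\rho\Big(1+\frac a\lambda\Big)\frac{\chi}{1-\chi}.
\]
For $\lambda=4a\rho\chi/(1-\chi)$ and small $\rho$, this is at most $1/2$. Markov's inequality then gives $u(\rho)\le\lambda/\vartheta$.
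\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:contact}]
Add to $\Pi$ an independent walk that is at the origin at time zero. By the Mecke formula, the law of the new cloud has density $\#\{\omega\in\Pi:\omega(0)=0\}/\rho$ with respect to that of $\Pi$. So almost sure statements carry over.

Build the contact model from the same paths, with the same time change after infection. Every site visited by one of its infected particles by time $t$ is then the endpoint of a genealogical path from $(0,0)$ that ends by time $t$. By Lemma~\ref{l:paths}, this site belongs to $A_t$.
\end{proof}

\appendix
\section{Almost additive families of sets}

We use the Shapley--Folkman lemma~\cite{starr} in the following form. If $R\subset\R^d$ and $k\ge d$, then every point of $k\operatorname{conv}R$ is a sum of $k-d$ points of $R$ and $d$ points of $\operatorname{conv}R$. The argument below is in the spirit of~\cite{alexander,tessera}.

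\begin{lemma}\label{l:geom}
Let $R_t\subset B(C(t+1))$, $t\ge0$, be finite nonempty sets such that
\[
d_H(R_{s+t},R_s+R_t)\le C\psi(s+t)\qquad\text{for all }s,t\ge0.
\]
Then there are a compact convex set $K$ and a constant $C'$ such that $d_H(R_t,tK)\le C'\psi(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $Q_t=\operatorname{conv}R_t$. Taking convex hulls commutes with sums and does not increase $d_H$, so the sets $Q_t$ also satisfy the hypothesis. In particular, $d_H(Q_{2t},2Q_t)\le C\psi(2t)$. The sequence $2^{-j}Q_{2^jt}$ therefore converges to a compact convex set $K_t\subset B(Ct)$, and
\[
d_H(Q_t,K_t)\le C\sum_{j\ge1}2^{-j}\psi(2^jt)\le C\psi(t).
\]
Passing to the limit in the hypothesis gives $K_{s+t}=K_s+K_t$. In each direction, the support function of $K_t$ is thus additive and locally bounded in $t$, and hence linear. So $K_t=tK$, where $K=K_1$.

It remains to bound $\Delta(t)=d_H(R_t,Q_t)$. Let $k=4d^2$, and let $\Sigma$ be the sum of $k$ copies of $R_{t/k}$. The hypothesis gives
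\[
d_H(R_t,\Sigma)\le Ck\psi(t)\quad\text{and}\quad d_H(Q_t,kQ_{t/k})\le Ck\psi(t).
\]
The Shapley--Folkman lemma gives $d_H(\Sigma,kQ_{t/k})\le d\,\Delta(t/k)$. Hence
\[
\Delta(t)\le d\,\Delta(t/k)+2Ck\psi(t).
\]
For $t\ge3k$ we have $d\,\psi(t/k)\le\psi(t)/2$, and $\Delta$ is bounded on $[0,3k]$. By induction, $\Delta(t)\le C''\psi(t)$ for all $t$, with a suitable constant $C''$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alexander}
Kenneth S. Alexander.
\newblock Approximation of subadditive functions and convergence rates in limiting-shape results.
\newblock {\em The Annals of Probability}, 25(1):30--55, 1997.

\bibitem{amp}
Oswaldo Alves, Fabio Machado, and Serguei Popov.
\newblock The shape theorem for the frog model.
\newblock {\em The Annals of Applied Probability}, 12(2):533--546, 2002.

\bibitem{bs}
Rangel Baldasso and Alexandre Stauffer.
\newblock Local survival of spread of infection among biased random walks.
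\newblock arXiv:2010.02765, 2020.

\bibitem{br}
Jean B\'erard and Alejandro Ram\'irez.
\newblock Fluctuations of the front in a one-dimensional model for the spread of an infection.
\newblock {\em The Annals of Probability}, 44(4):2770--2816, 2016.

\bibitem{ds}
Duncan Dauvergne and Allan Sly.
\newblock Spread of infections in a heterogeneous moving population.
\newblock arXiv:2105.11947, 2021.

\bibitem{kesten}
Harry Kesten.
\newblock On the speed of convergence in first-passage percolation.
\newblock {\em The Annals of Applied Probability}, 3(2):296--338, 1993.

\bibitem{ks}
Harry Kesten and Vladas Sidoravicius.
\newblock The spread of a rumor or infection in a moving population.
\newblock {\em The Annals of Probability}, 33(6):2402--2462, 2005.

\bibitem{ks2}
Harry Kesten and Vladas Sidoravicius.
\newblock A shape theorem for the spread of an infection.
\newblock {\em Annals of Mathematics}, 167:701--766, 2008.

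\bibitem{lp}
G\"unter Last and Mathew Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{rs}
Alejandro F. Ram\'irez and Vladas Sidoravicius.
\newblock Asymptotic behavior of a stochastic combustion growth process.
\newblock {\em Journal of the European Mathematical Society}, 6(3):293--334, 2004.

\bibitem{starr}
Ross M. Starr.
\newblock Quasi-equilibria in markets with non-convex preferences.
\newblock {\em Econometrica}, 37(1):25--38, 1969.

\bibitem{tessera}
Romain Tessera.
\newblock Speed of convergence in first passage percolation and geodesicity of the average distance.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 54(1):569--586, 2018.

\end{thebibliography}

\end{document}
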